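# Equivariant bundles on T-varieties of arbitrary complexity: a classification by inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Gangopadhyay, Kaveh and Manon classified equivariant vector bundles on T-varieties of complexity one by maps to Bruhat–Tits buildings. We extend this to every complexity and every connected reductive structure group, using only valuations of rank one. Our main theorem shows that, for klt singularities in characteristic zero, the maps need not be assumed piecewise affine or to land locally in apartments. The maps that come from bundles are characterized by one system of linear inequalities. We also classify framed toric principal bundles under split reductive groups over any discrete valuation ring.

## 1. Introduction

Let $k$ be an algebraically closed field, and $T$ a torus with character lattice $M$ and cocharacter lattice $N$. A *T-variety* is a normal variety $X$ with a scheme-theoretically faithful $T$-action. Its *complexity* is $\dim X-\dim T$.

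### 1.1. Previous results

To my knowledge, the best previous results are the following.

- **Complexity zero.** Klyachko [Kl] classified equivariant vector bundles by compatible filtrations. Principal bundles were treated by Biswas–Dey–Poddar [BDP] and Kaveh–Manon [KM], and recently on smooth toric stacks in [St]. Kaveh–Manon–Tsvelikhovskiy [KMT] treated vector bundles on toric schemes over a discrete valuation ring (DVR). An earlier arXiv version of [KMT] asks for the extension to reductive groups.
- **Complexity one.** In characteristic zero, Dasgupta–Gangopadhyay–Kaveh–Manon [DGKM] classified equivariant vector bundles by *support maps*, extending the rank one case of Petersen–Süß [PS]. They leave higher complexity open, and remark that it should require buildings for valuations of higher rank.
- **Any complexity.** Ilten–Süß [IS] embed equivariant vector bundles fully faithfully into compatible filtered bundles on a quotient stack. This is an equivalence for factorial $X$, but they show that it fails to be one on the $A_1$ surface singularity.

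These classifications all include an *apartment condition*: near each orbit, the data are assumed to split simultaneously. In [DGKM], a chart with complete locus even needs one basis that works at all points of a projective curve.

### 1.2. Definitions

Put $K=k(X)^T$. Choose rational functions $\chi^u$ of weight $u$, multiplicatively in $u\in M$, so that $k(X)=\operatorname{Frac}K[M]$. A *semi-invariant* is a function $f\chi^u$ with $f\in K^*$. A *chart* is a nonempty invariant affine open subset.

Let $\nu$ be a valuation of $K/k$ that is trivial or a positive rational multiple of a divisorial valuation, and let $x\in N_{\mathbb Q}$. Then $v=(\nu,x)$ defines a valuation of $k(X)$ by
$$v\Big(\sum f_u\chi^u\Big)=\min_u\big(\nu(f_u)+\langle u,x\rangle\big).$$
Let $\mathcal V(X)$ be the set of such valuations that have a centre on $X$.

Let $E$ be a $K$-vector space of dimension $r$. The extended building $\mathfrak B_\nu(E)$ is the set of *norms*
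$$\omega\Big(\sum\lambda_ib_i\Big)=\min_i\big(\nu(\lambda_i)+c_i\big),\qquad (b_i)\text{ a basis of }E,\quad c_i\in\mathbb Q .$$
Such a basis is *orthogonal* for $\omega$, and *orthonormal* if all $c_i=0$. A norm induces norms on exterior powers and on base changes to valued extension fields. These are computed in any orthogonal basis.

A *family* on $\mathcal W\subset\mathcal V(X)$ is a space $E$ with a norm $h(v)\in\mathfrak B_\nu(E)$ for each $v=(\nu,x)\in\mathcal W$. A *morphism* of families is a linear map $\phi:E\to E'$ with $h'(v)\circ\phi\ge h(v)$ for all $v$.

An equivariant vector bundle $\mathcal E$ gives a family $h_{\mathcal E}$ on $\mathcal V(X)$. Its space $E$ consists of the invariant rational sections, and
$$h_{\mathcal E}(v)\Big(\sum f_is_i\Big)=\min_i v(f_i)$$
for any local basis $(s_i)$ of $\mathcal E$ at the centre of $v$.

A *relation* $v=\sum a_iv_i$ consists of valuations $v,v_i\in\mathcal V(U)$, for one chart $U$, and real numbers $a_i>0$, subject to the following condition. For every semi-invariant $f$, almost all $v_i(f)$ vanish and $v(f)=\sum a_iv_i(f)$. The index set may be infinite; "almost all" means all but finitely many.

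A function $\varphi$ on $\mathcal V(X)$ is *superadditive* if, for every relation, almost all $\varphi(v_i)$ vanish and
$$\varphi(v)\ge\sum a_i\varphi(v_i).$$
It is *additive* if $\varphi$ and $-\varphi$ are both superadditive.

**Definition.** A family $h$ on $\mathcal V(X)$ is *balanced* if:

- **(B1)** Some basis of $E$ is orthonormal for all $h(v)$ with $v\in\mathcal V(U_0)$, for some chart $U_0$, however small.
- **(B2)** On $E\setminus0$, each $h(v)$ takes values in the value group $v(k(X)^*)$.
- **(B3)** For every $\xi=e_1\wedge\dots\wedge e_d\neq0$, the function $\varphi_\xi(v)=(\wedge^dh(v))(\xi)$ is superadditive. For $d=r$ it is additive.

No continuity, piecewise linearity or apartment condition is imposed.

### 1.3. Results

Say that $X$ is *of klt type* if locally it carries an effective $\mathbb Q$-divisor making it a klt pair. This includes smooth varieties, toric varieties and quotient singularities.

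**Theorem A (main theorem).** *Let $\operatorname{char}k=0$, and let $X$ be a T-variety of any complexity.*

1. *If $X$ is of klt type, then $\mathcal E\mapsto h_{\mathcal E}$ is an equivalence from equivariant vector bundles on $X$ to balanced families.*
2. *For arbitrary $X$, let $\pi:X'\to X$ be an equivariant projective resolution. Then $\mathcal E'\mapsto h_{\mathcal E'}$ is an equivalence from $\pi$-numerically flat equivariant vector bundles on $X'$ to balanced families on $X$.*

Here *$\pi$-numerically flat* means that the bundle and its dual are nef on every fibre. Part 1 fails for log canonical singularities and for rational singularities (Example 8.1).

In complexity one the inequalities are explicit. Write $X=X(\mathcal S)$ for a divisorial fan $\mathcal S$ on a smooth projective curve $Y$. For $\mathfrak D\in\mathcal S$ and $P\in\operatorname{Loc}\mathfrak D$, let $C_P(\mathfrak D)\subset N_{\mathbb Q}\times\mathbb Q_{\ge0}$ be the closed cone over $\mathfrak D_P\times\{1\}$. Then $\mathcal V(X(\mathfrak D))$ consists of the $(c\operatorname{ord}_P,x)$ with $(x,c)\in C_P(\mathfrak D)$ [AHS, §7].

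**Corollary B.** *Let $\operatorname{char}k=0$ and let $X(\mathcal S)$ be of klt type. Take arbitrary maps $h_P:|\mathcal S_P|\to\mathfrak B_{\operatorname{ord}_P}(E)$ and a positively homogeneous map $h_0:|\operatorname{tail}\mathcal S|\to\mathfrak B_0(E)$. Extend them homogeneously to a family $h$. Then $h$ comes from an equivariant vector bundle if and only if (B1) and (B2) hold and, for all $\mathfrak D\in\mathcal S$ and all $\xi$ as in (B3):*

1. *$\varphi_\xi$ is concave on each $C_P(\mathfrak D)$, and linear if $d=r$.*
2. *If $\operatorname{Loc}\mathfrak D=Y$ and the points $x_P\in\mathfrak D_P$ are almost all zero, then*
$$\sum_P\varphi_\xi(\operatorname{ord}_P,x_P)\le\varphi_\xi\Big(0,\sum_Px_P\Big),$$
*with equality if $d=r$.*

If an apartment condition is kept, no hypothesis on $k$ or on the singularities is needed. A *frame* $\beta=(b_i,u_i)$ is a basis of $E$ together with $u_1,\dots,u_r\in M$. It defines the family
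$$h_\beta(\nu,x)\Big(\sum\lambda_ib_i\Big)=\min_i\big(\nu(\lambda_i)+\langle u_i,x\rangle\big).$$
A family on $\mathcal W$ is a *support map* if $X$ is covered by charts $U$, each having a frame $\beta$ with $h=h_\beta$ on $\mathcal W\cap\mathcal V(U)$.

**Theorem C.** *Let $X$ be any T-variety, in any characteristic. Suppose $\mathcal W\subset\mathcal V(X)$ contains a positive multiple of $\operatorname{ord}_P$ for every invariant prime divisor $P\subset X$. Then $\mathcal E\mapsto h_{\mathcal E}|_{\mathcal W}$ is an equivalence from equivariant vector bundles to support maps on $\mathcal W$.*

For a divisorial fan on a variety $Y$ of any dimension, one may take for $\mathcal W$ the slices over the prime divisors of $Y$ together with the tail cones [PS, §3]. When $Y$ is a curve, this gives the functor of [DGKM]. Theorem C is elementary; the substance of the paper lies in Theorem A.

Next let $G\subset GL(V)$ be a connected reductive group, with maximal torus $S$ and a weight basis $(\varepsilon_i)$ of $V$ with weights $\mu_i$. For $y\in X_*(S)_{\mathbb Q}$ put
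$$\omega_{\nu,y}\Big(\sum\lambda_i\varepsilon_i\Big)=\min_i\big(\nu(\lambda_i)+\langle\mu_i,y\rangle\big).$$
The set $\mathfrak B_\nu(G)=\{g\,\omega_{\nu,y}:g\in G(K),\ y\in X_*(S)_{\mathbb Q}\}$ is the usual realization of the rational points of the extended building of $G$.

For a $G$-torsor $\mathsf P$ over $K$, put $E=\mathsf P\times^GV$. Let $\mathfrak B_\nu[\mathsf P]\subset\mathfrak B_\nu(E)$ consist of the norms that, over some real-valued extension $L$ of $(K,\nu)$, have an orthonormal basis $(p\varepsilon_i)$ with $p\in\mathsf P(L)$.

**Theorem D.** *On any T-variety, the groupoid of equivariant principal $G$-bundles is equivalent to that of pairs $(\mathsf P,h)$. Here $\mathsf P$ is a $G$-torsor over $K$, and $h$ is a support map on $\mathcal V(X)$ with $h(\nu,x)\in\mathfrak B_\nu[\mathsf P]$. Under the hypotheses of Theorem A(1), "support map" can be replaced by "balanced family".*

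*Suppose $\mathsf P$ is trivial, as it always is in complexity at most one. Then $\mathfrak B_\nu[\mathsf P]=\mathfrak B_\nu(G)$. Moreover, for each $\nu$ and each chart $U$, $h$ maps the polyhedron $\{x:(\nu,x)\in\mathcal V(U)\}$ affinely into an apartment of $\mathfrak B_\nu(G)$.*

The last part rests on the next theorem, which answers the question of [KMT] for split groups. For a homomorphism $\lambda:T\to S$, let $\mathcal P_\lambda$ be the trivial bundle with action $t(z,g)=(tz,\lambda(t)g)$. A *framing* of a toric principal bundle is a rational point of its fibre over the base point $x_0$ of the open orbit.

**Theorem E.** *Let $\mathcal O$ be any DVR, with fraction field $K$ and valuation $\nu$, and let $G\subset GL(V)$ be split reductive over $\mathcal O$.*

1. *On an affine toric scheme over $\mathcal O$, every equivariant principal $G$-bundle that admits a framing is isomorphic to some $\mathcal P_\lambda$. The same holds on affine toric varieties over a field.*
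2. *Let $\Sigma$ be a fan in $N_{\mathbb Q}\times\mathbb Q_{\geq0}$. Isomorphism classes of framed equivariant $G$-bundles on its toric scheme correspond bijectively to maps $\Phi$ on $|\Sigma|$ that on each cone $\sigma$ have the form $\Phi(x,c)=g_\sigma\,\omega_{c\nu,\lambda_\sigma(x)}$, with $g_\sigma\in G(K)$ and $\lambda_\sigma:T\to S$.*

### 1.4. Inputs and credit

Besides standard results, we use the following theorem of Greb, Kebekus, Peternell and Taji.

**Descent theorem** [GKPT, Theorem 1.2]. *Let $\pi:X'\to X$ be a projective birational morphism of normal quasi-projective varieties, with $(X,\Delta)$ klt for some effective $\Delta$. Then every $\pi$-numerically flat vector bundle on $X'$ is the pull-back of a vector bundle on $X$.*

It is stated over $\mathbb C$, and holds over any algebraically closed field of characteristic zero by the Lefschetz principle. Its conclusion says that $\pi_*\mathcal E'$ is locally free and $\pi^*\pi_*\mathcal E'\to\mathcal E'$ is an isomorphism. It is therefore local on $X$ and compatible with group actions.

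The idea of deriving apartments from concavity is suggested by the fact that flats in a Euclidean building lie in apartments [AB, Ch. 11]. Lemma 3.2 imitates Edwards' duality for Jensen measures. The multiplicity estimate in Lemma 4.1 is a known property of non-nef divisors [ELMNP]. The reduction to invariant curves is as in [HMP], and §5 uses the flattening method of [RG].

## 2. Preliminaries and proof of Theorem C

By Sumihiro's theorem, every invariant open set is a union of charts. For a chart $U$, the ring $K[M]$ is the localization of $\mathcal O(U)$ at its nonzero homogeneous elements. So the generic point of every non-invariant prime divisor lies in $T_K=\operatorname{Spec}K[M]$. Since $K[M]$ is factorial, every divisor is linearly equivalent to an invariant one.

Let $P$ be an invariant prime divisor on a T-variety equivariantly birational to $X$. Then $\operatorname{ord}_P$ has the form $(\nu,x)$. Indeed, it filters $K[M]$ by graded subspaces, and a divisorial valuation restricts on a subfield to a nonnegative multiple of a divisorial one [Ti, Appendix B].

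We use *Hadamard's inequality*: for any basis $(b_i)$,
$$(\wedge^r\omega)(b_1\wedge\dots\wedge b_r)\ge\sum_i\omega(b_i),$$
and equality implies that the basis is orthogonal. For the last claim, replace $b_i$ by $e=\sum\lambda_jb_j$ in the inequality. This gives $\omega(e)\le\nu(\lambda_i)+\omega(b_i)$.

**Proof of Theorem C.** To a frame $\beta$ attach the free equivariant sheaf $\mathcal E_\beta\subset E\otimes_Kk(X)$ with basis $\chi^{-u_i}b_i$. Its family is $h_\beta$. Sections of an equivariant bundle over a chart are spanned by weight vectors. So every equivariant bundle is of the form $\mathcal E_\beta$ on a chart around any given point, and $h_{\mathcal E}$ is a support map.

Let $\beta,\beta'$ be frames of $E,E'$, and let $\phi(b_j)=\sum_i c_{ij}b_i'$. The induced rational map $\mathcal E_\beta\dashrightarrow\mathcal E_{\beta'}$ has matrix $(c_{ij}\chi^{u_i'-u_j})$, and
$$h_{\beta'}(v)\circ\phi\ge h_\beta(v)\iff v(c_{ij}\chi^{u'_i-u_j})\ge0\ \text{ for all }i,j.\tag{1}$$
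The entries have poles only along invariant divisors. By normality, (1) holds for all $v\in\mathcal W$ centred on an invariant open set exactly when the map is regular on that set. This proves full faithfulness.

Given a support map, apply (1) to $\phi=\mathrm{id}$. It shows that the sheaves $\mathcal E_\beta|_U$ agree on overlaps, as subsheaves of $E\otimes_K k(X)$. They glue to the required bundle. ∎

## 3. Relations

**Lemma 3.1.** *Let $v=\sum a_iv_i$ be a relation, and $U'$ a nonempty invariant open set. Then almost all $v_i$ lie in $\mathcal V(U')$. If $v\in\mathcal V(U')$, then all $v_i$ do.*

*Proof.* Let $U$ be the chart of the relation. Choose a semi-invariant $f\in\mathcal O(U)$ with $U_f\subset U'$. Almost all $v_i(f)$ vanish, which gives the first claim. If $v\in\mathcal V(U')$, we can choose $f$ with $v(f)=0$. Since all $v_i(f)\ge0$, they then all vanish. ∎

This has two consequences.

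First, *$h_{\mathcal E}$ is balanced*. Conditions (B1) and (B2) are clear. By the lemma, (B3) can be checked on a chart with a frame. There $\varphi_\xi(v)=\min_Jv(\xi_J)$, where the $\xi_J$ are the nonzero Plücker coordinates of $\xi$. These are semi-invariants, and a minimum of finitely many additive functions is superadditive. For $d=r$ there is only one coordinate.

Second, let $X'\to X$ be an equivariant birational morphism of T-varieties. Every relation on $X'$ is a relation on $X$, so *a balanced family on $X$ restricts to a balanced family on $X'$*.

The next lemma supplies the relations we need.

**Lemma 3.2.** *Let $Z\to U$ be a proper equivariant birational morphism of T-varieties, with $U$ affine, and let $v\in\mathcal V(U)$. For an invariant Weil $\mathbb Q$-divisor $D$ on $Z$, put*
$$p(D)=\inf\{v(f)/m:\ f\text{ semi-invariant},\ m\ge1,\ \operatorname{div}_Zf\ge mD\}.$$
*For each $D$ there is a relation $v=\sum a_P\operatorname{ord}_P$ on $U$, indexed by invariant prime divisors of $Z$, with $\sum a_P\operatorname{ord}_P(D)=p(D)$.*

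*Proof.* Some semi-invariant in $\mathcal O(U)$ vanishes on the image of $\operatorname{Supp}D$, so $p(D)<\infty$. The function $p$ is subadditive and positively homogeneous. We have $p(0)=0$, because $\operatorname{div}_Zf\ge0$ forces $f\in\mathcal O(U)$. It follows that $p$ is finite.

The Hahn–Banach theorem holds, with the usual proof, for real-valued functionals on $\mathbb Q$-vector spaces. It gives a $\mathbb Q$-linear functional $\ell\le p$ with $\ell(D)=p(D)$. Put $a_P=\ell(P)$. Then $-a_P\le p(-P)\le0$. Also $\ell(\pm\operatorname{div}f)\le\pm v(f)$, so
$$v(f)=\ell(\operatorname{div}f)=\sum a_P\operatorname{ord}_P(f).$$
Discard the terms with $a_P=0$. ∎

**Lemma 3.3.** *Let $h$ be balanced, and let $\mathcal E$ be an equivariant vector bundle with the same space $E$. If $h(\operatorname{ord}_P)=h_{\mathcal E}(\operatorname{ord}_P)$ for all invariant prime divisors $P\subset X$, then $h=h_{\mathcal E}$.*

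*Proof.* Let $v\in\mathcal V(U)$, where $\mathcal E$ has a frame $(b_i,u_i)$ on the chart $U$. Lemma 3.2 with $Z=U$ gives a relation $v=\sum a_P\operatorname{ord}_P$. By (B3) for $d=1$ and $d=r$,
$$h(v)(b_i)\ge v(\chi^{u_i}),\qquad(\wedge^rh(v))(b_1\wedge\dots\wedge b_r)=\sum_iv(\chi^{u_i}).$$
Hadamard's inequality forces $h(v)(b_i)=v(\chi^{u_i})$ and shows that the basis is orthogonal. ∎

## 4. Superadditivity and numerical flatness

In §§4 and 5, $\operatorname{char}k=0$. Equivariant projective resolutions then exist [Ko, Ch. 3].

**Lemma 4.1.** *Let $Z\to U$ be projective, birational and equivariant, with $Z$ smooth and $U$ an affine T-variety. Let $D$ be an invariant divisor on $Z$. Then $v\mapsto v(D)$ is superadditive for the relations on $U$ if and only if $D\cdot C\le0$ for all complete curves $C\subset Z$.*

*Proof.* Suppose $D\cdot C\le0$ for all $C$. Let $A$ be an invariant ample divisor. For $m\ge1$ the divisor $A-mD$ is ample. So some $\mathcal O(l(A-mD))$ with $l\geq 1$ is generated by finitely many semi-invariants $f_j$. Then
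$$l\,v(mD-A)=\min_jv(f_j)$$
is superadditive in $v$. Divide by $lm$ and let $m\to\infty$. By Lemma 3.1, the sums in a given relation involve a fixed finite set of terms, so the inequality passes to the limit.

Conversely, suppose $D\cdot C>0$. Let $\iota:\tilde C\to Z$ be the normalization of $C$. Embed $\iota^*\Omega_Z$ as a subbundle of $L^{\oplus q}$, for a line bundle $L$ of positive degree, and put $c=(D\cdot C)/\deg L>0$.

Let $f$ be a semi-invariant with $F=\operatorname{div}f-mD\ge0$. Then $F$ is the divisor of a section $s$ of $\mathcal O(-mD)$. Let $j$ be the least multiplicity of $F$ at a closed point of $C$. The jets of $s$ of order less than $j$ vanish along $C$. So its $j$-jet is a nonzero section of
$$\operatorname{Sym}^j\iota^*\Omega_Z\otimes\iota^*\mathcal O(-mD).$$
Hence $j\deg L\ge m\,D\cdot C$, that is, $j\ge cm$.

Since $F$ is invariant, it has multiplicity at least $cm$ at every point of $TC$. The invariant subvariety $\overline{TC}$ lies in the exceptional locus. Let $v\in\mathcal V(U)$ be the order of vanishing along it. We have shown $v(f)\ge m\,v(D)+cm$ for every such $f$, so $p(D)\ge v(D)+c$. The relation of Lemma 3.2 then has $\sum a_P\operatorname{ord}_P(D)>v(D)$, which violates superadditivity. ∎

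**Proposition 4.2.** *Let $\pi:X'\to X$ be a projective equivariant birational morphism of T-varieties, and $\mathcal E'$ an equivariant vector bundle on $X'$. Then $h_{\mathcal E'}$, viewed on $\mathcal V(X)=\mathcal V(X')$, is balanced on $X$ if and only if $\mathcal E'$ is $\pi$-numerically flat.*

*Proof.* Only (B3) is at issue, so we may assume $X$ affine.

A nonzero $\xi=e_1\wedge\dots\wedge e_d$ defines an equivariant rational section of the Grassmann bundle of $d$-dimensional subspaces of $\mathcal E'$. Let $X_\xi$ be the closure of its image, and $Z\to X_\xi$ an equivariant projective resolution. On $Z$, the vector $\xi$ is a rational section of $\det\mathcal U$, where $\mathcal U$ is the tautological subbundle. Its divisor $D$ is invariant, and $\varphi_\xi(v)=v(D)$. By Lemma 4.1,
$$\varphi_\xi\text{ is superadditive}\iff\deg\mathcal U\le0\text{ on all complete curves in }X_\xi.\tag{2}$$
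Likewise, additivity for $d=r$ means that $\det\mathcal E'$ has degree zero on all complete curves.

If $\mathcal E'$ is $\pi$-numerically flat, these conditions hold, since $\mathcal U^\vee$ is a quotient of a relatively nef bundle.

Conversely, assume (B3). Fix a closed point $o\in X$, with stabilizer $H$. Shrink $X$ to a chart in which the orbit $To$ is closed.

*Claim. If $C\subset\pi^{-1}(o)$ is an $H^\circ$-stable integral curve, then $\mathcal E'$ is semistable on the normalization of $C$.*

Suppose not. The bundle has degree zero there, so its maximal destabilizing subbundle $\mathcal N$ has positive degree. Let $d$ be its rank. The curve $C$ has finitely many $H$-translates $C_j$, and $H$ permutes their maximal destabilizing subbundles $\mathcal N_j$.

Choose a chart $U'\subset X'$ meeting $C$. Let $\Gamma\subset\mathcal E'(U')$ consist of the sections whose value at the generic point of each $C_j$ lies in $\mathcal N_j$. These sections span $\mathcal N$ at the generic point of $C$. To see this, lift sections from $C\cap U'$, and multiply by a function that vanishes on the other $C_j$ but not on $C$. The space $\Gamma$ is $H$-stable, so it is spanned by $H$-eigenvectors.

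Let $s=\sum s_u$ be the $T$-weight decomposition of one such eigenvector, and $u_0$ one of the weights occurring. Each $u_0-u$ is trivial on $H$. Since $To\cong T/H$ is closed in $X$, there is $g_u\in\mathcal O(X)$ of weight $u_0-u$ with $g_u(o)=1$. Then $\sum g_us_u$ is a $T$-weight vector that agrees with $s$ on $\pi^{-1}(o)\cap U'$.

Hence there are sections $\chi^{u_1}e_1,\dots,\chi^{u_d}e_d$ over $U'$, with $e_i\in E$, that form a basis of $\mathcal N$ at the generic point of $C$. For $\xi=e_1\wedge\dots\wedge e_d$, the variety $X_\xi$ contains the lift of $C$ defined by $\mathcal N$. On that curve $\deg\mathcal U=\deg\mathcal N>0$. This contradicts (2) and proves the claim.

Now take any curve in $\mathbb P(\mathcal E'|_{\pi^{-1}(o)})$. Apply Borel's fixed point theorem to the closure of its $H^\circ$-orbit in the Hilbert scheme. This shows that the curve is numerically equivalent to an effective sum of $H^\circ$-stable curves. Each of these lies in a fibre of the projective bundle, or over a curve $C$ as in the claim.

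A semistable bundle of degree zero on a smooth curve is nef [La, Proposition 6.4.11]. So $\mathcal O(1)$ has nonnegative degree on all these curves, and $\mathcal E'$ is nef on $\pi^{-1}(o)$. The same argument applies to its dual. ∎

## 5. Proofs of Theorem A and Corollary B

It remains to show that a balanced family comes from a vector bundle on some model at all. We construct a modification that makes the natural candidate locally free, without extracting any divisor over its singular locus.

**Proposition 5.1.** *On a smooth T-variety $X$, every balanced family $h$ comes from an equivariant vector bundle.*

*Proof.* Let $n=\dim X$.

**Step 1: a reflexive sheaf.** Let $P$ be an invariant prime divisor. By (B2), we can rescale an orthogonal basis to obtain a frame $\beta$ with $h(\operatorname{ord}_P)=h_\beta(\operatorname{ord}_P)$. Let $\Lambda_P\subset E\otimes_Kk(X)$ be the stalk of $\mathcal E_\beta$ at $P$. By (1), it does not depend on $\beta$. For non-invariant $P$, put $\Lambda_P=E\otimes_K\mathcal O_{X,P}$.

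By (B1), almost all $\Lambda_P$ are spanned by one fixed basis. Hence
$$\mathcal F(U)=\bigcap_{P\cap U\ne\emptyset}\Lambda_P$$
defines a coherent reflexive sheaf with stalks $\Lambda_P$ [Bo, VII, §4.3]. Its sections over a chart form a graded submodule of $E\otimes_K K[M]$, so $\mathcal F$ is equivariant.

Let $\Xi$ be the reduced locus where $\mathcal F$ is not locally free. It is closed, invariant and of dimension at most $n-2$. By Lemma 3.3,
$$h=h_{\mathcal F}\quad\text{on }\mathcal V(X\setminus\Xi).\tag{3}$$
We assume $\Xi\neq\emptyset$ and derive a contradiction.

**Step 2: a fibration in curves.** Choose a smooth closed point $o$ of $\Xi$, and replace $X$ by a chart containing it. The ideal of $\Xi$ is homogeneous, so it contains a semi-invariant $z_1$ with $dz_1(o)\ne0$. Choose regular semi-invariants $z_2,\dots,z_n$ such that the $dz_i(o)$ form a basis of the cotangent space. After shrinking the chart, $(z_1,\dots,z_n)$ is étale.

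The map $q=(z_2,\dots,z_n):X\to B=\mathbb A^{n-1}$ is equivariant for a diagonal action on $B$, and is smooth of relative dimension one. Since $\Xi\subset\{z_1=0\}$, the set $\Xi$ is quasi-finite over $B$.

**Step 3: flattening.** Dualize a surjection from a graded free module onto $\mathcal F^\vee$. This gives an equivariant exact sequence
$$0\to\mathcal F\to\mathcal G\to\mathcal Q\to0,$$
with $\mathcal G$ free and $\mathcal Q$ locally free outside $\Xi$.

Using $q$ and homogeneous generators of $\mathcal O(X)$, embed $X$ equivariantly as a closed subvariety of $B\times\mathbb A^m$. Let $j$ be the resulting immersion into $B\times\mathbb P^m$. Extend $\mathcal G$ to a free equivariant sheaf $\bar{\mathcal G}$ there, and let $\bar{\mathcal Q}$ be the image of $\bar{\mathcal G}\to j_*\mathcal Q$.

The largest open set of $B$ over which $\bar{\mathcal Q}$ is flat is dense and invariant. Over it, $\bar{\mathcal Q}$ defines an equivariant section of the relative Quot scheme of $\bar{\mathcal G}$. Let $B'$ be the normalization of the closure of that section. Then $B'\to B$ is projective, birational and equivariant. The universal quotient over $B'$ is flat and generically equals the pull-back of $\bar{\mathcal Q}$. So it is that pull-back modulo its $\mathcal O_{B'}$-torsion.

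Put $X'=X\times_BB'$, with projection $\pi:X'\to X$. It is smooth over $B'$ with integral generic fibre, so it is a normal variety. The map $\pi$ is projective and birational. By construction, $\mathcal Q'=\pi^*\mathcal Q/(\mathcal O_{B'}\text{-torsion})$ is flat over $B'$. Define the equivariant sheaf
$$\mathcal E'=\ker(\pi^*\mathcal G\to\mathcal Q').$$

It is flat over $B'$, and its restriction to each fibre of $X'\to B'$ injects into a free sheaf. These fibres are smooth curves, so the restrictions are locally free. By the fibrewise flatness criterion [EGA, 11.3.10], $\mathcal E'$ is locally free. Outside $\pi^{-1}\Xi$ we have $\mathcal Q'=\pi^*\mathcal Q$, and hence $\mathcal E'=\pi^*\mathcal F$.

**Step 4: descent.** The set $\pi^{-1}\Xi$ is quasi-finite over $B'$. It does not dominate $B'$, because $\dim\Xi<\dim B$. So it has dimension at most $n-2$ and contains no divisor of $X'$.

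By (3), $h$ and $h_{\mathcal E'}$ therefore agree at every invariant prime divisor of $X'$. Lemma 3.3, applied on $X'$, gives $h=h_{\mathcal E'}$ on $\mathcal V(X')=\mathcal V(X)$.

By Proposition 4.2, $\mathcal E'$ is $\pi$-numerically flat. By the descent theorem, $\mathcal E=\pi_*\mathcal E'$ is an equivariant vector bundle with $h_{\mathcal E}=h$. The reflexive sheaves $\mathcal E$ and $\mathcal F$ have the same stalks in codimension one, so they are equal. This contradicts $o\in\Xi$. ∎

**Proof of Theorem A.** A balanced family on $X$ is balanced on the resolution $X'$. By Proposition 5.1 it equals some $h_{\mathcal E'}$. Proposition 4.2 identifies the bundles $\mathcal E'$ that occur, and Theorem C gives full faithfulness. This proves part 2. Part 1 follows from the descent theorem, applied locally on $X$, and Theorem C. ∎

**Proof of Corollary B.** Conditions 1 and 2 are instances of (B3), the second because $\sum_P\operatorname{ord}_P=0$ on $K^*$. By Theorem A, it suffices to show that together with (B1) they imply (B3). Write $\varphi_Q(x,c)=\varphi_\xi(c\operatorname{ord}_Q,x)$.

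By Lemma 3.1, a relation $v=\sum a_iv_i$ lives on some $X(\mathfrak D)$. Write $v=(c\operatorname{ord}_P,x)$ and discard any trivial $v_i$. Assign each $v_i$ to its cone $C_Q(\mathfrak D)$, choosing $Q=P$ if $v_i$ is trivial on $K$. Each cone receives finitely many $v_i$. Let $(y_Q,m_Q)$ be their weighted sum, taken to be zero for $Q\notin\operatorname{Loc}\mathfrak D$. Then $x=\sum y_Q$.

The map $Q\mapsto m_Q-c\delta_{PQ}$ kills principal divisors, so it defines a homomorphism $\operatorname{Pic}Y\to\mathbb R$. By Riemann–Roch, each class of degree zero has the form $Q_1+\dots+Q_g-gP$, where $g$ is the genus. So the homomorphism is bounded below on the group $\operatorname{Pic}^0Y$, and therefore vanishes there. Thus $m_Q=m+c\delta_{PQ}$ for a constant $m\ge0$, and $m=0$ unless $\operatorname{Loc}\mathfrak D=Y$.

For $Q$ outside a finite set, the assigned $v_i$ are multiples of $(\operatorname{ord}_Q,0)$, where $\varphi_\xi$ vanishes by (B1). The remaining finitely many $a_i$, together with $m$, solve the rational linear equations just found. Nonnegative rational solutions are dense among the nonnegative real ones, so we may assume these numbers are rational. By condition 1,
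$$\sum a_i\varphi_\xi(v_i)\le\sum_Q\varphi_Q(y_Q,m_Q).$$

If $m=0$, all the points $(y_Q,m_Q)$ lie in $C_P(\mathfrak D)$, and condition 1 bounds the right side by $\varphi_P(x,c)$. If $m>0$, put $t=c/(m+c)$. Conditions 2 and 1, in that order, give
$$\sum_Q\varphi_Q(y_Q,m_Q)\le\varphi_P(ty_P,c)+\varphi_P(x-ty_P,0)\le\varphi_P(x,c).$$
For $d=r$ every step is an equality. ∎

## 6. Proof of Theorem E

Let $\operatorname{Spec}R$, with $R=\bigoplus R_u\subset K[M]$, be the affine toric scheme of a cone $\sigma$, or an affine toric variety over a field $K$. The ring $R_0$ is $\mathcal O$ or $K$, and each $R_u$ is free of rank at most one over it. Let $\mathfrak m$ be the ideal of the closed orbit. Every nonzero homogeneous element of $R/\mathfrak m$ is a unit.

Let $\mathcal P=\operatorname{Spec}A$ be an equivariant $G$-bundle with a framing, and let $B\supset S$ be a Borel subgroup.

**Step 1: a $B$-reduction on the closed orbit.** Choose a complete flag of faces of $\sigma$. If $R_0=\mathcal O$, start it with a ray not contained in $N_{\mathbb Q}\times0$. The corresponding orbit closures form a chain
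$$\operatorname{Spec}R=Z_0\supset Z_1\supset\dots\supset Z_l=\operatorname{Spec}R/\mathfrak m.$$
Each is a prime divisor in the previous one. All are normal, since for $i\ge1$ they are toric varieties over a field.

The framing gives an equivariant section of $\mathcal P/B$ over the open orbit of $Z_0$. Suppose we have such a section over the open orbit of $Z_i$. By properness of $G/B$, it extends to the generic point of $Z_{i+1}$. Its domain of definition is invariant, because domains of definition commute with smooth pull-back [EGA, §20.3]. So it restricts to an equivariant section over the open orbit of $Z_{i+1}$. By induction we obtain an equivariant $B$-reduction $\mathcal P_B$ over $Z_l$.

**Step 2: triviality on the closed orbit.** Filtering the unipotent radical of $B$ shows that $\mathcal P_B/S\to Z_l$ is a tower of equivariant torsors under vector bundles. Since $Z_l$ is affine and $T$ is diagonalizable, the tower has an equivariant section.

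An equivariant $S$-bundle on $Z_l$ is a tuple of invertible graded $R/\mathfrak m$-modules, and each has a homogeneous generator. So $\mathcal P|_{Z_l}\cong\mathcal P_\lambda$ for some $\lambda:T\to S$.

**Step 3: lifting.** Grade $A$ by the action $t*p=tp\lambda(t)^{-1}$. An isomorphism $\mathcal P_\lambda\to\mathcal P$ is the same as a graded $R$-algebra map $A\to R$. Step 2 gives such a map modulo $\mathfrak m$.

By smoothness, a graded map $A\to R/\mathfrak m^j$ lifts to an $R$-algebra map $A\to R/\mathfrak m^{j+1}$. The degree-preserving part of the lift is again an $R$-algebra map, because $\mathfrak m^j/\mathfrak m^{j+1}$ has square zero. So there are compatible graded lifts for all $j$.

By Krull's theorem, $\bigcap\mathfrak m^j=0$. If $R_0=K$, then $(\mathfrak m^j)_u=0$ for each $u$ and large $j$, and part 1 is proved in this case. If $R_0=\mathcal O$, the submodules $(\mathfrak m^j)_u$ define the usual topology on $R_u$. We then obtain a graded map
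$$\hat s:A\to R\otimes_{\mathcal O}\hat{\mathcal O}.$$

**Step 4: removing the completion.** The generic fibre is the toric variety of $\sigma_0=\sigma\cap(N_{\mathbb Q}\times0)$. By the field case, $\mathcal P\cong\mathcal P_{\lambda'}$ on it, for some $\lambda'$.

Let $T_0$ be the subtorus that stabilizes the points of its closed orbit. Comparing with $\hat s$ shows that $\lambda|_{T_0}$ and $\lambda'|_{T_0}$ are conjugate under $G(\hat K)$. They are therefore conjugate under the Weyl group, which has representatives in $G(K)$. So we may assume they are equal. Then $\lambda'\lambda^{-1}$ extends to a morphism from the generic fibre to $S$, so $\mathcal P_{\lambda'}\cong\mathcal P_\lambda$ there.

For $p\in\mathcal P_{x_0}$ and $z$ in the torus, put $s_p(z)=zp\lambda(z)^{-1}$. We have found $p\in\mathcal P_{x_0}(K)$ such that $s_p$ extends over the generic fibre. The section $s_{pg}$ extends there exactly when $\lambda(z)g\lambda(z)^{-1}$ does. This means that $g$ lies in
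$$Q=\bigcap_wP_G(\lambda\circ w),$$
where $w$ runs over the ray generators of $\sigma_0$, and $P_G(\cdot)$ is the parabolic subgroup of a cocharacter. In particular, $\hat s=s_{p\hat g}$ for some $\hat g\in Q(\hat K)$.

By repeated use of [CGP, Proposition 2.1.8], $Q$ is smooth and connected. It contains $S$. So the product of its negative root groups, $S$ and its positive root groups is a dense open subset $\Omega\subset Q$. As $\Omega$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$, the set $\Omega(K)$ is dense in $\Omega(\hat K)$, and $Q(\hat K)=\Omega(\hat K)\Omega(\hat K)$. Hence $Q(K)$ is dense in $Q(\hat K)$.

Take $g\in Q(K)$ close to $\hat g$. Let $a\in A_u$ be one of finitely many homogeneous generators of $A$ over $R$. Then $s_{pg}(a)\in R_u\otimes K$ is close to $\hat s(a)$. Since $R_u\otimes\hat{\mathcal O}$ is open in $R_u\otimes\hat K$, we get $s_{pg}(a)\in R_u$. So $s_{pg}$ is a graded map $A\to R$. This proves part 1.

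**Step 5: gluing.** Let $p_0$ be the framing. Define $\Phi(x,c)$ as the norm of $\mathcal P\times^GV$ at the valuation $(c\nu,x)$, transported to $V_K$ by $p_0$. If $s_{p_0g}$ trivializes $\mathcal P$ over $\sigma$, then $(g\varepsilon_i,\mu_i\circ\lambda)$ is a frame there. So $\Phi(x,c)=g\,\omega_{c\nu,\lambda(x)}$ on $\sigma$.

Let $\tau$ be a cone, with coordinate ring $R_\tau$. By (1), two pairs $(g,\lambda)$ and $(g',\lambda')$ give the same map on $\tau$ exactly when
$$\lambda(z)g^{-1}g'\lambda'(z)^{-1}\in G(K[M])\cap GL(V)(R_\tau)=G(R_\tau).$$
This element is the transition function between the two trivializations. Hence $\Phi$ determines the framed bundle, and every $\Phi$ of the stated form yields a gluing cocycle. ∎

## 7. Proof of Theorem D

An equivariant $G$-bundle is an equivariant vector bundle $\mathcal E$ together with an equivariant section of $Z=\operatorname{Isom}(V,\mathcal E)/G\to X$. This morphism is affine, because $G$ is reductive. Equivariant sections $\zeta$ over $T_K$ correspond to $G$-reductions $\mathsf P\subset\operatorname{Isom}(V_K,E)$. We claim that, for $v=(\nu,x)\in\mathcal V(X)$ with valuation ring $\mathcal O_v$,
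$$\zeta\in Z(\mathcal O_v)\iff h_{\mathcal E}(v)\in\mathfrak B_\nu[\mathsf P].\tag{4}$$

Let $L$ be a real-valued extension of $(k(X),v)$. The orthonormal bases of $h_{\mathcal E}(v)_L$ are exactly the bases of $\mathcal E\otimes\mathcal O_L$.

If $\zeta\in Z(\mathcal O_v)$, the resulting $G$-torsor has a point over the strict henselization of $\mathcal O_v$. This point gives the required orthonormal basis.

Conversely, let $p\in\mathsf P(L)$ give an orthonormal basis. Any two real-valued extensions of $(K,\nu)$ have a common one, so we may assume that $L$ extends $(k(X),v)$. Then $p\in\operatorname{Isom}(V,\mathcal E)(\mathcal O_L)$. Hence $\zeta\in Z(\mathcal O_L)\cap Z(k(X))=Z(\mathcal O_v)$. This proves (4).

Since $X$ is normal and $Z\to X$ is affine, $\zeta$ extends to $X$ as soon as it extends over each invariant prime divisor. The extension is unique and equivariant. So (4) and Theorem C give the equivalence, and Theorem A gives its balanced form.

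In complexity at most one, $\mathsf P$ is trivial by the theorem of Steinberg and Borel–Springer [Se, III.2.3]. From now on let $\mathsf P=G_K$.

Consider a norm $g\,\omega_{\nu,y}$. Choose $n$ with $ny$ integral, and an extension $L$ containing an element $\tau$ of valuation $1/n$. Then $p=g\cdot(ny)(\tau^{-1})$ gives an orthonormal basis. So $\mathfrak B_\nu(G)\subset\mathfrak B_\nu[\mathsf P]$.

Conversely, let $\omega\in\mathfrak B_\nu[\mathsf P]$. After rescaling, $\nu$ has value group $\mathbb Z$ or $0$, and $\omega$ takes values in $\frac1n\mathbb Z$ for some $n$. Put $v=(\nu,1/n)$ on a Laurent ring $K[\chi^{\pm1}]$, and let $R=\{f\in K[\chi^{\pm1}]:v(f)\ge0\}$. Then $\operatorname{Spec}R$ is an affine toric scheme or variety, whose only invariant prime divisor corresponds to $v$.

There is a frame with $h_\beta(v)=\omega$. By the proof of (4), the $G$-structure extends to the bundle $\mathcal E_\beta$ on $\operatorname{Spec}R$. Theorem E gives $\omega=g\,\omega_{\nu,\lambda(1/n)}\in\mathfrak B_\nu(G)$.

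Finally, let $\Delta=\{x:(\nu,x)\in\mathcal V(U)\}$ be nonempty. It is a rational polyhedron containing no line, cut out by homogeneous generators of $\mathcal O(U)$. The elements of $K[M]$ on which $(\nu,x)\geq0$ for all $x\in\Delta$ form the coordinate ring of an affine toric scheme or variety. This ring contains $\mathcal O(U)$. Pull the bundle back and apply Theorem E. This gives $h(\nu,x)=g\,\omega_{\nu,\lambda(x)}$ on $\Delta$. ∎

## 8. Examples

We work in characteristic zero.

**8.1. The klt hypothesis cannot be dropped.** Let $Y$ be an elliptic curve or an Enriques surface, and $A$ an ample line bundle on it. Let $X=\operatorname{Spec}\bigoplus_{m\geq 0} H^0(Y,A^m)$, with its $\mathbb G_m$-action. This cone is log canonical, and in the Enriques case it also has rational singularities. It is resolved by the total space $X'$ of $A^{-1}$.

Pull a nontrivial torsion line bundle on $Y$ back to $X'$. It is numerically flat over $X$, so it defines a balanced family. It does not descend to $X$, since it is nontrivial on the zero section.

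**8.2. Slice-by-slice conditions fail in complexity two.** Let $\mathbb G_m$ act on the last coordinate of $X=\mathbb A^3$, with quotient $Y=\mathbb A^2$. Consider the equivariant reflexive sheaf $\ker((z_1,z_2,z_3):\mathcal O^3\to\mathcal O)$. It is locally free over $Y\setminus0$. So its norms over the prime divisors of $Y$ satisfy the literal analogues of all the conditions in [DGKM]. It is not locally free at the origin.

**8.3. For general $G$, the global apartment condition fails even in complexity one.** Let $F\subset PGL_2$ be a Klein four-group, and $W\subset\mathfrak{sl}_2$ the nilpotent cone. Let $H=\mathbb G_m\times F$ act on $W$ by scaling and conjugation, and embed $H$ in $T=\mathbb G_m^3$. Then $X=T\times^HW$ is an affine klt T-variety of complexity one.

Consider the bundle $T\times^H(W\times PGL_2)$, where $H$ acts on $PGL_2$ by left multiplication through $F$. Its isotropy homomorphism on the closed orbit has image $F$, which lies in no torus of $PGL_2$. So it is not isomorphic to any $\mathcal P_\lambda$ near that orbit, and no single formula $g\,\omega_{\nu,\lambda(x)}$ describes its family there. The direct analogue for $G$ of the complete-locus condition of [DGKM] would miss this bundle, while Theorem D includes it.
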